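\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\e}{\mathbf e}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lead}{\operatorname{top}}
\title{One generic observation makes the Gaussian location NPMLE\\ unique and nondegenerate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a single generic observation forces uniqueness of the nonparametric maximum likelihood estimator (NPMLE) for Gaussian location mixtures with identity covariance. For every sample size and dimension, and for arbitrary values of the other observations, the exceptional values of that observation lie in a finite union of analytic submanifolds of positive codimension. Off this set, the atoms of the NPMLE are exactly the maximizers of the dual certificate, these maxima are nondegenerate, and the estimator is analytic in the data. The generic observation may even be confined to the image of a polynomial map, such as the moment curve, provided that the image lies in no hyperplane. Both the codimension and the hyperplane condition are optimal. The proof rests on the case of equality in Ax's functional transcendence inequality. An appendix treats known observation-specific covariances when all observations vary.
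\end{abstract}

\section{Introduction}

Let $\varphi_d$ be the standard Gaussian density on $\R^d$. For a finite nonzero measure $\pi$ on $\R^d$ and a dataset $X=(x_1,\ldots,x_n)\in(\R^d)^n$, put
\[
p_\pi(x)=\int\varphi_d(x-\theta)\,d\pi(\theta),\qquad D_{X,\pi}(\theta)=\frac1n\sum_{i=1}^n\frac{\varphi_d(x_i-\theta)}{p_\pi(x_i)},
\]
and note that $\int D_{X,\pi}\,d\pi=1$. An NPMLE for $X$ is a probability measure $\widehat\pi$ that maximizes $\sum_i\log p_\pi(x_i)$ over all probability measures $\pi$ on $\R^d$.

The NPMLE is always unique when $d=1$~\cite{lindsay1993}, but three points in the plane can have infinitely many NPMLEs~\cite[Lemma~2]{soloff2025}. Wang~\cite[Theorem~1]{wang2026unique} proved that the datasets with more than one NPMLE form a Lebesgue-null subset of $\R^{nd}$. That proof differentiates in all $nd$ coordinates of the data, so it does not apply when some observations are fixed, rounded or tied.

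Certified algorithms use two further properties: the dual certificate should have no maximizers besides the atoms, and its maxima should be nondegenerate. These are known to hold almost everywhere when the number $m$ of atoms is small compared with $\sqrt n$. Polyanskiy and Sellke~\cite[Theorem~1.2]{polyanskiy2025} proved them for $d=1$ and $n>(2m+2)^2$. They also noted that for data in $[-L,L]$ it is enough that a constant multiple of $L^4$ observations be generic~\cite[Remark~1.6]{polyanskiy2025}. Gupta and Mukherjee~\cite{gupta2026} proved them in every dimension when $n>(2m+1)((m+1)(d+1)-1)$. Theorem~\ref{thm:main} gives uniqueness and both properties from one generic observation, with no condition on $m$. Theorem~\ref{thm:sharp} shows that it is sharp.

We start from the following facts.

\begin{proposition}[Known NPMLE properties]\label{prop:known}
Let $X$ be any dataset.
\begin{enumerate}
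\renewcommand{\labelenumi}{(\roman{enumi})}
\item Some NPMLE has at most $n$ atoms, and the values $\widehat p_i=p_{\widehat\pi}(x_i)$ are shared by all NPMLEs. In particular, the dual certificate $D_X:=D_{X,\widehat\pi}$ depends only on $X$.
\item A probability measure $\pi$ is an NPMLE if and only if $D_{X,\pi}\leq1$ on $\R^d$. Every NPMLE is supported in the set of \emph{contact points} $C(X):=\{\theta:D_X(\theta)=1\}$.
\item The set $C(X)$ is finite.
\end{enumerate}
\end{proposition}

For (i) and (ii), see~\cite{lindsay1983} and~\cite[Lemma~1]{soloff2025}. Part (iii) holds because a finite Gaussian mixture has finitely many critical points~\cite{wang2026finite}; see also~\cite[Theorem~1.1]{amendola2026} and~\cite{okuno2026}.

Call $X$ \emph{regular} if it has a unique NPMLE $\widehat\pi$ and
\[
\supp\widehat\pi=C(X),\qquad \nabla^2D_X(\theta)\text{ is negative definite for every }\theta\in C(X).
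\]
Call a subset of $\R^s$ \emph{thin} if it is closed and is a finite union of connected real-analytic submanifolds of dimension at most $s-1$. Thin sets are null and nowhere dense, and the thin subsets of $\R$ are the finite sets. Hyperplanes are affine throughout.

\begin{theorem}\label{thm:main}
Let $n,d\geq1$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For every $x_2,\ldots,x_n\in\R^d$, the dataset $(x_1,\ldots,x_n)$ is regular for all $x_1$ outside a thin subset of $\R^d$.
\item More generally, let $P:\R^s\to\R^d$ be a polynomial map whose image lies in no hyperplane. For every $x_2,\ldots,x_n\in\R^d$, the dataset $(P(t),x_2,\ldots,x_n)$ is regular for all $t$ outside a thin subset of $\R^s$.
\item The irregular datasets form a thin subset of $\R^{nd}$. Near each regular dataset, the number of atoms of $\widehat\pi$ is constant, and the atoms and weights are real-analytic functions of $X$.
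\end{enumerate}
\end{theorem}

\begin{remark}[How much randomness is needed]
By (i), $X$ is almost surely regular as soon as one observation has an absolutely continuous conditional law given the others. By (ii), one real parameter is enough. Given any dataset, replacing $x_1$ by $x_1+(t,t^2,\ldots,t^d)$ makes it regular for all but finitely many $t$, and hence for all sufficiently small $t\neq0$.
\end{remark}

Let $\Ncal_{n,d}\subset\R^{nd}$ be the set of datasets with more than one NPMLE. We will see that it too is a finite union of analytic submanifolds, so its dimension is unambiguous. It is empty if $d=1$ or $n\leq2$, since the data and the contact points then lie on a line and~\cite{lindsay1993} applies.

\begin{theorem}\label{thm:sharp}
Let $d\geq2$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $n\geq3$, then $\dim\Ncal_{n,d}=nd-1$, and there are $x_2,\ldots,x_n$ for which the set $\{x_1:X\in\Ncal_{n,d}\}$ has dimension $d-1$.
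\item If $n\geq11$, then for every hyperplane $H\subset\R^d$ and every $y\in H$ there are $x_2,\ldots,x_n$ such that $X\in\Ncal_{n,d}$ for all $x_1\in H$ sufficiently close to $y$.
\end{enumerate}
\end{theorem}

Thus, for $d\geq2$ and $n\geq11$, the conclusion of Theorem~\ref{thm:main}(ii) holds for a polynomial map $P$ if and only if its image lies in no hyperplane. Appendix~\ref{app:hetero} proves Theorem~\ref{thm:main}(iii) in the heteroscedastic model of~\cite{soloff2025}. We do not know whether one generic observation suffices in that model.

To prove Theorem~\ref{thm:main}, we use o-minimality to pass to an open set of parameters on which the contact points move analytically. On this set, Ax's theorem~\cite{ax1971} shows that the parameters are algebraically independent of the terms $\varphi_d(x_i-\theta)/\widehat p_i$ of the certificate at the contact points. Any persistent irregularity then becomes a polynomial identity, which we refute by comparing coefficients. Wang~\cite{wang2026finite} first applied Ax's theorem to Gaussian mixtures, to exclude curves of critical points. Our count of transcendence degrees in Lemma~\ref{lem:independence} is modelled on that argument and its extension in~\cite{amendola2026}. There the count contradicts Ax's inequality, whereas here it forces equality. The use of Ax's theorem to trace unexpected solutions back to rational linear relations is also familiar from work on unlikely intersections~\cite{zilber2002}.

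\section{Proof of the main theorem}\label{sec:main}

Call a contact point $\theta$ \emph{redundant} if some NPMLE gives it zero mass, and \emph{degenerate} if $\nabla^2D_X(\theta)$ is singular. The second half of the next lemma is a standard implicit function argument; compare~\cite[Theorem~1.3]{polyanskiy2025}.

\begin{lemma}[Regular datasets]\label{lem:regular}
A dataset is regular if and only if none of its contact points is redundant or degenerate. The regular datasets form an open set, on which the number of atoms is locally constant and the atoms and weights are locally analytic.
\end{lemma}
\begin{proof}
A regular dataset clearly has no redundant or degenerate contact point. Conversely, write $C(X)=\{\theta_1,\ldots,\theta_m\}$ and assume that no $\theta_j$ is redundant. Suppose that $\sum_jh_j\varphi_d(x_i-\theta_j)=0$ for all $i$, with $h\neq0$. Then $\sum_jh_j=\sum_jh_jD_X(\theta_j)=0$. We can therefore move the weights of an NPMLE in the direction $h$ until one of them vanishes, which produces a redundant point. Hence the vectors $(\varphi_d(x_i-\theta_j))_{i\leq n}$ are linearly independent, and the NPMLE is unique, with support $C(X)$. Finally, a nonsingular Hessian at a maximum is negative definite.

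Now let $X$ be regular. For $\pi=\sum_jw_j\delta_{\theta_j}$ with unconstrained positive weights, put
\[
\Psi_X(w,\theta)=\sum_i\log p_\pi(x_i)-n\sum_jw_j .
\]
The critical points of $\Psi_X$ are given by $D_{X,\pi}(\theta_j)=1$ and $\nabla D_{X,\pi}(\theta_j)=0$ for all $j$. At the NPMLE, the second derivative in a direction $(h,\eta)$ equals
\[
-\sum_i\frac1{\widehat p_i^{\,2}}\Bigl(\sum_j\bigl[h_j\varphi_d(x_i-\theta_j)-w_j\,\eta_j\cdot\nabla\varphi_d(x_i-\theta_j)\bigr]\Bigr)^2+n\sum_jw_j\,\eta_j^\top\nabla^2D_X(\theta_j)\eta_j .
\]
This is negative if $\eta\neq0$. By linear independence it is also negative if $\eta=0$ and $h\neq0$. The implicit function theorem gives a critical point $\pi'=\sum_jw'_j\delta_{\theta'_j}$ of $\Psi_{X'}$, analytic in $X'$ near $X$. Its mass is $\int D_{X',\pi'}\,d\pi'=1$.

As $X'\to X$, the function $D_{X',\pi'}$ and its derivatives converge uniformly on $\R^d$ to those of $D_X$. So for $X'$ near $X$, it has negative definite Hessian on fixed small balls around the $\theta_j$, and it is less than $1$ outside them. It is therefore at most $1$, with equality exactly at the $\theta'_j$. By Proposition~\ref{prop:known}(ii), $\pi'$ is an NPMLE for $X'$. The linear independence persists, so $X'$ is regular.
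\end{proof}

\paragraph{Reduction to an analytic family.}
\emph{Definable} means definable in the structure $\R_{\mathrm{an},\exp}$. This covers every set described by a first-order formula built from real polynomials and $\exp$. The structure is o-minimal and has analytic cell decomposition~\cite{vddmiller1994}. That is, given finitely many definable sets and functions, the ambient space has a finite partition into definable connected analytic submanifolds such that each set is a union of pieces and each function is analytic on each piece of its domain. In particular, a closed definable set with empty interior is thin. We also use that the finite sets in a definable family have bounded size~\cite[Chapter~3]{vdd1998}.

By Proposition~\ref{prop:known}(i), $\widehat p$ is determined by an optimization over $n$-atomic measures, so it is definable. Hence the finite sets $C(X)$ form a definable family and have bounded size. Listed in lexicographic order, their elements are definable functions of $X$. The NPMLEs are the probability vectors on $C(X)$ that reproduce $\widehat p$. It follows that uniqueness, redundancy, degeneracy and regularity are all definable conditions.

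Fix $n\geq2$, points $x_2,\ldots,x_n$, and $P$ as in Theorem~\ref{thm:main}(ii), and write $X(t)=(P(t),x_2,\ldots,x_n)$. In Lemmas~\ref{lem:algebraic}--\ref{lem:one}, $U\subset\R^s$ is an open ball on which $\widehat p$ is analytic and
\[
C(X(t))=\{\theta_1(t),\ldots,\theta_m(t)\},
\]
with the $\theta_j$ analytic and pointwise distinct. Define analytic functions on $U$ by
\[
A_{ij}=\frac{\varphi_d(x_i-\theta_j)}{n\widehat p_i}>0,\qquad q_i=A_{i1},\qquad u_{ij}=\tfrac12\|x_i-\theta_1\|^2-\tfrac12\|x_i-\theta_j\|^2 .
\]
The definitions and the equations $D_X(\theta_j)=1$, $\nabla D_X(\theta_j)=0$ give
\begin{equation}\label{eq:A}
A_{ij}=q_ie^{u_{ij}},\qquad \sum_iA_{ij}=1,\qquad \theta_j=\sum_iA_{ij}x_i .
\end{equation}

Let $\bar u_{ij}$ be $u_{ij}$ minus its value at the centre of $U$, and let $\Lambda$ be the $\Q$-span of all the $\bar u_{ij}$. Let $F$ be the fraction field of the ring of real-analytic functions on $U$. For a $\Q$-subspace $V\subseteq\Lambda$, let $K_V$ be the field of all elements of $F$ that are algebraic over $\R(e^v:v\in V)$. Put $K=K_\Lambda$.

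\begin{lemma}[Algebraicity of the certificate]\label{lem:algebraic}
Let $J\subseteq\{1,\ldots,m\}$, and let $V$ be the $\Q$-span of the $\bar u_{ij}$ with $j\in J$. If for every $t\in U$ some NPMLE is supported in $\{\theta_j(t):j\in J\}$, then $q_1,\ldots,q_n\in K_V$. In particular, every $A_{ij}$ lies in $K$.
\end{lemma}
\begin{proof}
For a positive matrix $E\in\R^{n\times J}$, let $f(E)$ be the unique maximizer of $\prod_iz_i$ over the convex hull of the columns of $E$. Put $E(t)=(e^{u_{ij}(t)})_{i\leq n,\,j\in J}$. The hypothesis gives
\[
f_i(E(t))=\frac{\widehat p_i}{\varphi_d(x_i-\theta_1)}=\frac1{nq_i}.
\]
By the Tarski--Seidenberg theorem, the graph of $f_i$ is described by sign conditions on finitely many real polynomials $Q(E,z)$. For each $E$, one of them satisfies $Q(E,\cdot)\not\equiv0$ and $Q(E,f_i(E))=0$. Otherwise all the signs would be constant for $z$ near $f_i(E)$, and the graph would contain a vertical segment.

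Consider those $Q$ for which $Q(E(t),z)$ is a nonzero element of $F[z]$. The product of the corresponding analytic functions $Q(E(t),1/(nq_i(t)))$ vanishes at every point of $U$, so one factor vanishes identically. The entries of $E(t)$ lie in $K_V$, so $q_i\in K_V$. For the last assertion, take $J=\{1,\ldots,m\}$ and use~\eqref{eq:A}.
\end{proof}

We use Ax's theorem~\cite[Theorem~3]{ax1971} in the following form. If $g_1,\ldots,g_k$ are analytic on $U$ and $\Q$-linearly independent modulo constants, then
\begin{equation}\label{eq:ax}
\trdeg_\R\R(g_1,\ldots,g_k,e^{g_1},\ldots,e^{g_k})\geq k+\rank_F\bigl(\partial g_a/\partial t_b\bigr)_{a,b}.
\end{equation}

\begin{lemma}[Independence of the data and the certificate]\label{lem:independence}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The coordinates $t_1,\ldots,t_s$ are algebraically independent over $K$.
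\item If $V\subseteq\Lambda$ is a $\Q$-subspace and $f_1,\ldots,f_k\in\Lambda$ are distinct modulo $V$, then $e^{f_1},\ldots,e^{f_k}$ are linearly independent over $K_V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v=(v_1,\ldots,v_r)$ be any basis of $\Lambda$. Its members vanish at the centre of $U$, so they are independent modulo constants. Adjoin $s'$ of the coordinates $t_b$ to obtain a basis, modulo constants, of the $\Q$-span of $\Lambda$ and all the $t_b$. The Jacobian of these $r+s'$ functions has rank $s$. Applying~\eqref{eq:ax} and discarding the $s'$ exponentials $e^{t_b}$, we get
\[
\trdeg_\R\R(t,v,e^v)\geq r+s .
\]
By Lemma~\ref{lem:algebraic} and~\eqref{eq:A}, the coordinates of the $\theta_j$ lie in $K[t]$. Hence so do the $u_{ij}$ and the $v_a$. Moreover, $K$ is algebraic over $\R(e^v)$. Thus $\R(t,v,e^v)$ is algebraic over $\R(t,e^v)$, a field with $r+s$ generators. These generators must then be algebraically independent over $\R$, and (i) follows.

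For (ii), choose the basis to extend a basis of $V$, and divide it by a positive integer so that $f_1,\ldots,f_k$ have integer coordinates. The $e^{v_a}$ with $v_a\notin V$ are algebraically independent over $K_V$. Up to nonzero factors in $K_V$, the functions $e^{f_1},\ldots,e^{f_k}$ are distinct Laurent monomials in them.
\end{proof}

The hypothesis on $P$ says that $1,P_1,\ldots,P_d$ are linearly independent over $\R$, and $\|P\|^2$ has larger degree than each of them. Linear independence of coefficient vectors survives a field extension, so Lemma~\ref{lem:independence}(i) shows that
\begin{equation}\label{eq:P}
1,\ P_1,\ \ldots,\ P_d,\ \|P\|^2\quad\text{are linearly independent over }K.
\end{equation}
To use this, we separate the moving observation from the others in~\eqref{eq:A}:
\begin{equation}\label{eq:split}
\theta_j=a_jP+(1-a_j)\nu_j,\qquad a_j:=A_{1j}\in K,\qquad \nu_j:=\frac1{1-a_j}\sum_{i\geq2}A_{ij}x_i\in K^d .
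\end{equation}
Here $0<a_j<1$ on $U$, because $n\geq2$.

\begin{lemma}[Nondegeneracy]\label{lem:hessian}
No $\theta_j$ is degenerate throughout $U$.
\end{lemma}
\begin{proof}
Write $a=a_j$ and $\nu=\nu_j$. We have $\nabla^2D_X(\theta_j)=\sum_iA_{ij}(x_i-\theta_j)(x_i-\theta_j)^\top-I$, and $\theta_j$ is a maximum. With~\eqref{eq:split}, this gives
\begin{equation}\label{eq:hessian}
0\preceq-\nabla^2D_X(\theta_j)=S-a(1-a)(P-\nu)(P-\nu)^\top,
\end{equation}
where $S=I-\sum_{i\geq2}A_{ij}(x_i-\nu)(x_i-\nu)^\top$ has entries in $K$. Suppose that $Sv=0$ for some nonzero $v\in K^d$. Then~\eqref{eq:hessian} forces $v\cdot(P-\nu)=0$ on the dense open set where $v$ is defined, contrary to~\eqref{eq:P}. So $\det S\neq0$ in $K$, and by~\eqref{eq:hessian} the matrix $S(t^*)$ is positive definite at some $t^*\in U$.

If the Hessian were singular throughout $U$, we would have
\[
a(1-a)\,(P-\nu)^\top S^{-1}(P-\nu)=1 .
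\]
By Lemma~\ref{lem:independence}(i), this holds coefficient by coefficient as an identity of polynomials over $K$. We may therefore evaluate $a$, $\nu$ and $S$ at $t^*$ while the argument of $P$ ranges over all of $\R^s$. The image of $P$ then lies on an ellipsoid, which is impossible for a nonconstant polynomial map.
\end{proof}

It remains to exclude redundant points. Put $\lambda_j=\bar u_{1j}$, and define the $\Q$-vector space
\[
W=\Bigl\{(\gamma,b)\in\Q^m\times\Q^m:\ \sum_jb_j=0,\quad \sum_j\gamma_ja_j^2=2\sum_jb_ja_j\ \text{ on }U\Bigr\}.
\]
We will show that $\dim W\leq1$, whereas a redundant point supplies two independent elements of $W$.

\begin{lemma}[Rational relations]\label{lem:relations}
The functions $\lambda_1,\ldots,\lambda_m$ are distinct. If $c\in\Q^{n\times m}$ has zero row sums and $\sum_{i,j}c_{ij}\bar u_{ij}=0$, then $(\gamma,b)\in W$, where $\gamma_j=\sum_ic_{ij}$ and $b_j=c_{1j}$.
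\end{lemma}
\begin{proof}
If $\lambda_j=\lambda_k$, then $(1-a_j)^2\|P-\nu_j\|^2-(1-a_k)^2\|P-\nu_k\|^2$ is constant. By~\eqref{eq:P}, the coefficient of $\|P\|^2$ gives $a_j=a_k$, and the coefficients of $P_1,\ldots,P_d$ then give $\nu_j=\nu_k$. Thus $\theta_j=\theta_k$, and $j=k$.

For $c$ as in the statement, $\sum_{i,j}c_{ij}\|x_i-\theta_j\|^2$ is constant. By~\eqref{eq:split}, $x_i-\theta_j$ equals $(\delta_{i1}-a_j)P$ plus an element of $K^d$. The coefficient of $\|P\|^2$ therefore gives
\[
0=\sum_{i,j}c_{ij}(\delta_{i1}-a_j)^2=\sum_j\gamma_ja_j^2-2\sum_jb_ja_j+\sum_jb_j ,
\]
and the last sum is zero.
\end{proof}

\begin{lemma}[At most one relation]\label{lem:one}
We have $\dim_\Q W\leq1$.
\end{lemma}
\begin{proof}
By~\eqref{eq:A}, $a_j=q_1\kappa_je^{\lambda_j}$ for some constants $\kappa_j>0$. So each $(\gamma,b)\in W$ satisfies
\begin{equation}\label{eq:ratio}
q_1\sum_j\gamma_j\kappa_j^2e^{2\lambda_j}=2\sum_jb_j\kappa_je^{\lambda_j}.
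\end{equation}
The functions $e^\lambda$, $\lambda\in\Lambda$, are linearly independent over $\R$ by Lemma~\ref{lem:independence}(ii), and the $\lambda_j$ are distinct. Hence every nonzero element of $W$ has both $\gamma\neq0$ and $b\neq0$.

Give $\Lambda$ any total order compatible with addition. For nonzero $b\in\Q^m$, let $\lead(b)$ be the index $j$ in the support of $b$ with the largest $\lambda_j$. Take two nonzero elements of $W$, eliminate $q_1$ from their equations~\eqref{eq:ratio} by cross-multiplying, and compare the largest exponents. This shows that there is $\omega\in\Lambda$, depending on the order, with
\begin{equation}\label{eq:top}
2\lambda_{\lead(\gamma)}-\lambda_{\lead(b)}=\omega\qquad\text{for every nonzero }(\gamma,b)\in W .
\end{equation}
Let $Z=\{z\in\Q^m:\sum_jz_j=0,\ \sum_jz_j\lambda_j=0\}$. For $z\in Z$, apply Lemma~\ref{lem:relations} to the matrix whose first row is $z$ and whose other rows vanish. It gives $(z,z)\in W$, so $\lambda_{\lead(z)}=\omega$ whenever $z\neq0$. All nonzero elements of $Z$ thus have the same top index, and $\dim Z\leq1$.

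We now choose the order. Let $T$ be the support of a generator of $Z$, with $T=\emptyset$ if $Z=0$. The indicator vector of the complement of $T$ is orthogonal to $Z$. It therefore has the form $(L(\lambda_j)+c_0)_{j\leq m}$ for some linear map $L:\Lambda\to\Q$ and some $c_0\in\Q$. Order $\Lambda$ by the value of $L$, breaking ties lexicographically in a basis. Then
\begin{equation}\label{eq:order}
\lambda_j<\lambda_k\qquad\text{whenever }j\in T\text{ and }k\notin T .
\end{equation}

Suppose that $\dim W\geq2$. The map $(\gamma,b)\mapsto b$ is injective on $W$, so there are nonzero $(\gamma,b),(\gamma',b')\in W$ for which $k=\lead(b)$ and $k'=\lead(b')$ differ. Put $j=\lead(\gamma)$ and $j'=\lead(\gamma')$, and write $\e_1,\ldots,\e_m$ for the standard basis. By~\eqref{eq:top},
\[
z=(2\e_j-\e_k)-(2\e_{j'}-\e_{k'})\in Z .
\]
Its $k$th entry is odd, so $z\neq0$, and $\omega=\lambda_l$ for $l=\lead(z)$. After exchanging the two elements of $W$ if necessary, we may assume that $k\neq l$.

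Now~\eqref{eq:top} reads $2\lambda_j=\lambda_k+\lambda_l$. So $j,k,l$ are distinct, $Z$ is spanned by $\e_k+\e_l-2\e_j$, and $T=\{j,k,l\}$. Since $l$ is the top index of this vector, $\lambda_k<\lambda_j<\lambda_l$. By~\eqref{eq:order}, $\lambda_k$ is the smallest of $\lambda_1,\ldots,\lambda_m$. But $k=\lead(b)$, so $b$ has exactly one nonzero entry. This is impossible, since its entries sum to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every dataset with $n=1$ is regular, so let $n\geq2$. We prove (ii). The set of $t$ for which $X(t)$ is irregular is definable, and it is closed by Lemma~\ref{lem:regular}. Suppose that it has an interior point. By Lemma~\ref{lem:regular} and cell decomposition, it contains a ball $U$ as above on which one contact point, labelled $\theta_m$, is either always degenerate or always redundant. Lemma~\ref{lem:hessian} excludes the first case.

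In the second case $m\geq2$. Let $V$ be the $\Q$-span of the $\bar u_{ij}$ with $j<m$. By Lemma~\ref{lem:algebraic}, all $q_i$ lie in $K_V$. In the identity
\[
\sum_iq_ie^{u_{im}}=1,
\]
group the terms according to the class of $\bar u_{im}$ modulo $V$. The terms in a class $f+V$ add up to $ge^f$, where $g\in K_V$ is a positive function and hence nonzero. By Lemma~\ref{lem:independence}(ii), only the class of $0$ can occur. Thus $\bar u_{im}\in V$ for every $i$.

For each $i$ we therefore have a relation $\sum_{l,j}c_{lj}\bar u_{lj}=0$ with $c\in\Q^{n\times m}$ and last column $c_{lm}=\delta_{li}$. Since $\bar u_{l1}=0$ for all $l$, we may change the first column of $c$ to make every row sum zero. Lemma~\ref{lem:relations} turns the relation for $i=1$ into an element of $W$ with $(\gamma_m,b_m)=(1,1)$. It turns the relation for $i=2$ into an element with $(\gamma_m,b_m)=(1,0)$. These two elements are independent, contrary to Lemma~\ref{lem:one}. This proves (ii).

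Part (i) is the case $P(t)=t$. It implies that the closed definable set of irregular datasets has empty interior, so this set is thin. The rest of (iii) is in Lemma~\ref{lem:regular}.
\end{proof}

\section{Proof of sharpness}

Both constructions place the triangle of~\cite[Lemma~2]{soloff2025} far from all other observations. Put $\rho=\sqrt{2\log n}$. The inequality $D_X(x_i)\leq1$ gives $\widehat p_i\geq\varphi_d(0)/n$, and hence $D_X(\theta)\leq\sum_ie^{-\|x_i-\theta\|^2/2}$. These two bounds show that
\begin{equation}\label{eq:rho}
\begin{gathered}
\text{every NPMLE has an atom within distance $\rho$ of each observation,}\\
\text{every contact point is within distance $\rho$ of some observation.}
\end{gathered}
\end{equation}

\begin{lemma}[Distant observations]\label{lem:distant}
Let $1\leq k\leq n$. Let $X^r$ be a sequence of datasets of size $n$ whose first $k$ observations converge to a dataset $Y$ and whose other observations tend to infinity. Then $D_{X^r}\to D_Y$ locally uniformly, together with all derivatives. If $\pi_r$ is an NPMLE for $X^r$, then every vague limit point of $(n/k)\pi_r$ is an NPMLE for $Y$.
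\end{lemma}
\begin{proof}
Pass to a subsequence along which $(n/k)\pi_r$ converges vaguely to a finite measure $\sigma$. For $i\leq k$ we have $(n/k)\widehat p_i\to p_\sigma(y_i)$. All $\widehat p_i$ are at least $\varphi_d(0)/n$, so $\sigma\neq0$ and $D_{X^r}\to D_{Y,\sigma}$ locally uniformly with all derivatives. Hence $D_{Y,\sigma}\leq1$.

For continuous compactly supported $\psi$ we have $\int\psi\,(1-D_{X^r})\,d\pi_r=0$. In the limit, $D_{Y,\sigma}=1$ holds $\sigma$-almost everywhere, so $\sigma(\R^d)=\int D_{Y,\sigma}\,d\sigma=1$. By Proposition~\ref{prop:known}(ii), $\sigma$ is an NPMLE for $Y$. In particular, the limit $D_{Y,\sigma}=D_Y$ does not depend on the subsequence.
\end{proof}

From now on, $Y=(y_1,y_2,y_3)$ is an equilateral triangle in the plane of the first two coordinates, centred at $0$, with $\|y_i\|^2=R^2=\frac83\log2$. We rotate it so that $0,y_1,y_2,y_3$ have distinct first coordinates. The following computation is the familiar one for the three-state mean-field Potts model at its transition~\cite{elliswang1990}.

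\begin{lemma}[The critical triangle]\label{lem:triangle}
The contact points of $Y$ are $0$, $y_1/2$, $y_2/2$ and $y_3/2$, and none is degenerate. Every NPMLE for $Y$ gives equal mass to the last three. If $0<\beta<1$, then $C(\beta Y)=\{0\}$. If $\beta>1$, then every point of $C(\beta Y)$ has norm at least $R/(2\beta)$.
\end{lemma}
\begin{proof}
By symmetry, the three values $\widehat p_i$ for $\beta Y$ are equal. So up to an additive constant,
\begin{equation}\label{eq:scale}
\log D_{\beta Y}(\eta/\beta)=f(\eta)+\tfrac12(1-\beta^{-2})\|\eta\|^2,\qquad f(\eta):=\log\sum_ie^{y_i\cdot\eta}-\tfrac12\|\eta\|^2 .
\end{equation}
A critical point of $f$ has the form $\eta=\sum_i\alpha_iy_i$, where $\alpha$ is the probability vector with $\alpha_i\propto e^{y_i\cdot\eta}\propto16^{\alpha_i}$. The function $x\mapsto\log x-x\log16$ is strictly concave, so the $\alpha_i$ take at most two values. Up to a permutation, $\alpha=(z,1,1)/(z+2)$ with
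\[
\log z-\frac{z-1}{z+2}\log16=0 .
\]
The derivative of the left side has at most two zeros, so the roots are exactly $z=1,2,4$. They give $\eta=0$, $y_1/4$ and $y_1/2$.

At such a point, $\nabla^2f+I$ is the covariance matrix of $\sum_i\alpha_i\delta_{y_i}$. Its nonzero eigenvalues are $\frac94R^2\alpha_1(1-\alpha_1)$ and $\frac34R^2(1-\alpha_1)$. For $z=2$ the first is $\frac32\log2>1$, so $y_1/4$ is not a maximum. For $z=1$ and $z=4$ both are at most $\frac43\log2<1$. Since $f(0)=f(y_1/2)=\log3$, the first assertion follows.

The masses at the points $y_j/2$ are equal because $\widehat p_i$ and $\varphi_d(y_i)$ do not depend on $i$, while the matrix $(\varphi_d(y_i-y_j/2))_{i,j}$ is a positive multiple of $3I+\mathbf1\mathbf1^\top$. The assertions for $\beta\neq1$ follow from~\eqref{eq:scale}, by comparison with $\eta=0$ if $\beta<1$ and with $\eta=y_1/2$ if $\beta>1$.
\end{proof}

Fix open balls $B_0,\ldots,B_3$ of radius less than $R/4$, centred at $0,y_1/2,y_2/2,y_3/2$. Take them so small that $\nabla^2D_Y$ is negative definite on their closures and their projections to the first axis are disjoint. Put $\tau(\pi)=(n/3)\,\pi(B_0)$.

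\begin{lemma}[A triangle far from the other observations]\label{lem:window}
For each $n\geq3$ there are $0<\beta_-<1<\beta_+\leq3/2$, $0<\delta\leq R/2$ and $L>0$ with the following property. Suppose that $\beta\in[\beta_-,\beta_+]$, that $\|x_i-\beta y_i\|\leq\delta$ for $i\leq3$, and that $\|x_i\|\geq L$ for $i>3$. Let $\pi$ be an NPMLE for $X$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Every contact point of norm at most $2R+\rho$ lies in some $B_k$, and each $B_k$ contains at most one contact point.
\item If $\tau(\pi)=1/2$, then $\pi$ has an atom in each of the four balls.
\item If $\beta=\beta_-$, then $\tau(\pi)>1/2$. If $\beta=\beta_+$, then $\tau(\pi)<1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider any sequence as in Lemma~\ref{lem:distant} with $k=3$ and limit $Y$. Then (i) eventually holds, because the certificates and their Hessians converge. If $\tau(\pi_r)=1/2$ for all $r$, every vague limit point of $(n/3)\pi_r$ has masses $\frac12,\frac16,\frac16,\frac16$ at the centres of the balls, so the conclusion of (ii) eventually holds. Hence there are $\delta_0,L_0>0$ such that (i) and (ii) hold whenever $\|x_i-y_i\|\leq\delta_0$ for $i\leq3$ and $\|x_i\|\geq L_0$ for $i>3$.

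Fix $\beta_\pm$ with $|\beta_\pm-1|R\leq\delta_0/2$. By Lemma~\ref{lem:triangle}, the NPMLE for $\beta_-Y$ is the point mass at $0$, and no NPMLE for $\beta_+Y$ has mass in the closure of $B_0$. Lemma~\ref{lem:distant}, applied with limits $\beta_\pm Y$, gives (iii) for sufficiently small $\delta\leq\delta_0/2$ and sufficiently large $L\geq L_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Choose $x_4,\ldots,x_n$ with norms greater than $L+R+\rho+\delta$ and mutual distances greater than $2\rho+2\delta$. Fix $\xi\in(\R^d)^n$ with $\|\xi_i\|<\delta$ for all $i$, and consider the segment
\[
X_\beta=(\beta Y,x_4,\ldots,x_n)+\xi,\qquad \beta_-\leq\beta\leq\beta_+ .
\]
Suppose that each $X_\beta$ has a unique NPMLE $\pi_\beta$. By Lemma~\ref{lem:distant} with $k=n$, the map $\beta\mapsto\pi_\beta$ is vaguely continuous. By Lemma~\ref{lem:window}(i), no $\pi_\beta$ has mass on $\partial B_0$, so $\tau(\pi_\beta)$ is continuous. By parts (iii) and (ii) of that lemma, some $\pi_\beta$ has an atom in each of the four balls. By~\eqref{eq:rho}, it has $n-3$ further atoms near the distant observations. A unique NPMLE with $n+1$ atoms contradicts Proposition~\ref{prop:known}(i).

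Thus $\Ncal_{n,d}$ meets the segment for every $\xi$. Its projection along the direction $(Y,0,\ldots,0)$ therefore contains a nonempty open subset of a space of dimension $nd-1$. So $\dim\Ncal_{n,d}\geq nd-1$, and Theorem~\ref{thm:main}(iii) gives equality. If all the sets $\{x_1:X\in\Ncal_{n,d}\}$ had dimension at most $d-2$, the fibre dimension formula for definable sets~\cite[Chapter~4]{vdd1998} would give $\dim\Ncal_{n,d}\leq nd-2$. By Theorem~\ref{thm:main}(i), one of them has dimension exactly $d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
The problem is invariant under rigid motions and relabelling of the observations, so it is enough to treat one hyperplane and one point on it. Let $M$ be a large integer, let $H=\{x:\e_2\cdot x=-M\}$, and write $x^*$ for the reflection of $x$ in $H$. Fix distinct numbers $\zeta_1,\ldots,\zeta_{n-6}\in[0,1]$, and put
\[
z_i=(M+\zeta_i)\e_1-M\e_2\in H,\qquad X_\beta=\bigl(\beta Y,(\beta Y)^*,z_1,\ldots,z_{n-6}\bigr),\qquad\beta_-\leq\beta\leq\beta_+ .
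\]
A dataset invariant under the reflection has an invariant NPMLE, obtained by averaging. We first show that $X_\beta$ has only one.

For the dataset $Y'=(\zeta_i\e_1)_i$, the matrix $\nabla^2\log D_{Y'}+I$ is the covariance of a distribution on a segment of length one. So $\nabla^2\log D_{Y'}\preceq-\frac34I$ everywhere. Apply Lemma~\ref{lem:distant} after a translation. It shows that for large $M$ and all $\beta$, the function $\log D_{X_\beta}$ is strictly concave on the closed ball of radius $\rho+1$ around $M(\e_1-\e_2)$. This ball thus contains at most one contact point.

By~\eqref{eq:rho} and Lemma~\ref{lem:window}(i), $C(X_\beta)$ consists of at most five orbits $\{\theta_k,\theta_k^*\}$, and for large $M$ their first coordinates $\theta_{k,1}$ are distinct. The masses $w_k$ that an NPMLE gives to these orbits satisfy
\[
\sum_kw_k\varphi_d(z_i-\theta_k)=p_{\widehat\pi}(z_i),\qquad i=1,\ldots,n-6 ,
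\]
where the right side is the same for all NPMLEs. After rescaling rows and columns, the matrix of this system is $(e^{\zeta_i\theta_{k,1}})_{i,k}$. It has full column rank, since $n-6\geq5$ and a nonzero real exponential sum with at most five terms has at most four real zeros. Hence the invariant NPMLE $\pi_\beta$ is unique.

Limits of invariant measures are invariant, so $\pi_\beta$ is continuous in $\beta$. As in part (i), there is $\beta_0$ such that $\pi_{\beta_0}$ has an atom in each of $B_0,\ldots,B_3$.

Now let $X$ be any dataset close to $X_{\beta_0}$ that consists of three points $x_1,x_2,x_3$, their reflections, and $n-6$ points of $H$. Let $\pi$ be an invariant NPMLE for $X$. By Lemma~\ref{lem:distant}, $\pi\to\pi_{\beta_0}$ as $X\to X_{\beta_0}$. So if $X$ is close enough, $\pi$ has atoms $\theta_k\in B_k$ for $k=0,\ldots,3$, and four more atoms $\theta_k^*$. Choose $0\neq h\in\R^4$ such that
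\[
g(x)=\sum_{k=0}^3h_k\bigl(\varphi_d(x-\theta_k)-\varphi_d(x-\theta_k^*)\bigr)
\]
vanishes at $x_1,x_2,x_3$. Since $g(x^*)=-g(x)$, it vanishes at every observation. Therefore $\pi+\varepsilon\sum_kh_k(\delta_{\theta_k}-\delta_{\theta_k^*})$ is a second NPMLE for small $\varepsilon>0$. In particular, uniqueness fails whenever $z_1$ is moved slightly within $H$ and the other observations of $X_{\beta_0}$ stay fixed.
\end{proof}

\begin{remark}[Rounding and the choice of variance]
The last proof gives nonuniqueness on an open subset of the space of reflection-symmetric datasets of that form. This subset contains datasets with rational coordinates, and each of its points remains in it under small dilations about a point of $H$. So the NPMLE of a fixed rational dataset can be nonunique for a whole interval of values of the common variance.
\end{remark}

\section*{Declaration of AI use}

An AI system produced the proofs and the text of this paper. They have not been independently verified.

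\appendix
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\section{Heteroscedastic Gaussian location mixtures}\label{app:hetero}

Fix positive-definite matrices $\Sigma_1,\ldots,\Sigma_n$ and put $\Omega_i=\Sigma_i^{-1}$. Following~\cite{soloff2025}, replace $\varphi_d(x_i-\theta)$ by $\varphi_{\Sigma_i}(x_i-\theta)$ in the likelihood and in the certificate, where $\varphi_{\Sigma_i}$ is the density of $N(0,\Sigma_i)$. Contact points and regular datasets are defined as before. The next theorem strengthens the almost-everywhere uniqueness of~\cite[Theorem~A.1]{wang2026unique}.

\begin{theorem}\label{thm:hetero}
For all $n,d\geq1$ and all fixed $\Sigma_1,\ldots,\Sigma_n$, the irregular datasets form a thin subset of $\R^{nd}$. Near each regular dataset, the number of atoms of the NPMLE is constant, and the atoms and weights are real-analytic functions of $X$.
\end{theorem}

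\paragraph{Adaptation of the earlier proof.}
Proposition~\ref{prop:known} remains true in this model, by~\cite[Lemma~1]{soloff2025} and~\cite[Theorem~1.1]{amendola2026}. Lemma~\ref{lem:regular} and the reduction to an analytic family need no change. We take $t=X$ as the parameter, on a ball $U\subset\R^{nd}$, and put
\[
A_{ij}=\frac{\varphi_{\Sigma_i}(x_i-\theta_j)}{n\widehat p_i},\qquad q_i=A_{i1},\qquad u_{ij}=\log\frac{A_{ij}}{A_{i1}},\qquad G_j=\sum_iA_{ij}\Omega_i .
\]
With $\psi_i(\theta)=x_i^\top\Omega_i\theta-\frac12\theta^\top\Omega_i\theta$, the counterpart of~\eqref{eq:A} is
\begin{equation}\label{eq:hetero}
\sum_iA_{ij}=1,\qquad \theta_j=G_j^{-1}\sum_iA_{ij}\Omega_ix_i,\qquad u_{ij}=\psi_i(\theta_j)-\psi_i(\theta_1).
\end{equation}
The proof of Lemma~\ref{lem:algebraic} does not use the form of the kernel, so $A_{ij}\in K$. By~\eqref{eq:hetero}, each $\theta_j$ is linear in $X$ and each $u_{ij}$ is a quadratic form in $X$, with coefficients in $K$. In particular $u_{ij}\in K[t]$, which is all that the proof of Lemma~\ref{lem:independence} requires. So the coordinates of $X$ behave as indeterminates over $K$, and we may substitute elements of $K$ for them in any polynomial identity over $K$.

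\begin{proof}[Proof of Theorem~\ref{thm:hetero}]
As before, it suffices to show that $\theta_m$ is neither degenerate throughout $U$ nor redundant throughout $U$. The determinant of
\[
\nabla^2D_X(\theta_m)=\sum_iA_{im}\Omega_i(x_i-\theta_m)(x_i-\theta_m)^\top\Omega_i-G_m
\]
is a polynomial in $X$ over $K$ with constant term $\det(-G_m)\neq0$. So it does not vanish identically on $U$.

Next we show that $A=(A_{ij})$ has rank $m$. As in~\cite{wang2026unique}, the idea is to differentiate with respect to the data. Differentiating $D_X(\theta_j(X))=1$ in $x_l$ gives
\[
A_{lj}\Omega_l(\theta_j-x_l)=\sum_iA_{ij}\nabla_{x_l}\log\widehat p_i .
\]
Hence, for every $v\in\R^d$,
\[
(v\cdot\theta_j)A_{lj}=(v\cdot x_l)A_{lj}+\sum_i\bigl(v^\top\Sigma_l\nabla_{x_l}\log\widehat p_i\bigr)A_{ij},\qquad l=1,\ldots,n .
\]
So the $j$th column of $A$ is an eigenvector, with eigenvalue $v\cdot\theta_j$, of a matrix that does not depend on $j$. At any point of $U$ we can choose $v$ to make these eigenvalues distinct. The columns are therefore independent, and some $m\times m$ minor of $A$ is nonzero in $K$. Choose $r\in K^n$ with $\sum_ir_iA_{ij}=\delta_{jm}$ for all $j$.

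Suppose that $\theta_m$ is redundant throughout $U$, so that $m\geq2$. The grouping argument in the proof of Theorem~\ref{thm:main} shows that each $u_{im}$ is a constant plus a rational combination of the $u_{lj}$ with $j<m$. Substituting $X=0$ shows that the constant is zero. Now substitute $x_i=r_i\Sigma_iv$, where $0\neq v\in\R^d$. By~\eqref{eq:hetero}, $\theta_j$ becomes $0$ for $j<m$, and $\theta_m$ becomes $G_m^{-1}v$. Every $u_{lj}$ with $j<m$ then becomes $0$, and hence so does every $u_{im}$. But $\sum_iA_{im}u_{im}$ becomes
\[
v^\top G_m^{-1}v-\tfrac12v^\top G_m^{-1}v=\tfrac12v^\top G_m^{-1}v,
\]
which is a positive function on $U$. This contradiction completes the proof.
\end{proof}

\end{document}
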